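\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\supu}{\overline{u}}
\newcommand{\lr}[1]{\langle#1\rangle}
\renewcommand{\labelenumi}{\textbf{\textup{(\roman{enumi})}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{\Large\textbf{An elementary derivation of the critical Fujita exponent for one-dimensional heat equations with potentials and weighted nonlinearities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\footnotesize\textbf{Abstract.}
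Miyamoto and Sobajima found the exact range of $p>1$ for which
\[
\pa_tu-\pa_x^2u+Vu=(1+x^2)^{-\frac{m}{2}}u^p,\quad x\in\R,\ t>0,
\]
has a nontrivial nonnegative global-in-time solution, where $m\ge0$ and $V=\psi''/\psi$ for an even positive function $\psi$ with power-like behavior at infinity.
We give a short proof of their theorem, including all threshold cases.
Existence follows from one explicit supersolution, and nonexistence from one explicit family of test functions.
}
\end{quote}

\tableofcontents

\section{Introduction}
\label{section1}
The subject of this paper is the Cauchy problem
\begin{equation}
	\label{main eq}
	\begin{cases}
		\pa_tu-\pa_x^2u+Vu=\lr{x}^{-m}u^p,&x\in\R,\ t>0,\\
		u(x,0)=u_0(x)\ge0,&x\in\R,
	\end{cases}
\end{equation}
with $p>1$, $m\ge0$ and $\lr{x}=\sqrt{1+x^2}$.
Both $u_0$ and $V$ are bounded and continuous.
A global-in-time solution is a nonnegative function in $C^{2;1}(\R\times(0,\infty))\cap C(\R\times[0,\infty))$ for which \eqref{main eq} holds pointwise.
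Its growth as $|x|\to\infty$ is not restricted.
The question is for which $p$ such a solution can be nontrivial.

For the equation $\pa_tu-\Delta u=u^p$ in $\R^N$, Fujita \cite{F1966} showed that the answer changes at $p=1+\frac2N$.
This value itself lies on the nonexistence side, by Hayakawa \cite{H1973}, Sugitani \cite{S1975} and Kobayashi--Sirao--Tanaka \cite{KST1977}.
Pinsky \cite{P1997} allowed the nonlinearity to carry a coefficient comparable to $|x|^l$ at infinity.
For $N=1$ his critical exponent is $\max\{2,3+l\}$, where $3+l$ reflects scaling and $2$ reflects the recurrence of Brownian motion.
Equations with potentials were treated by Zhang \cite{Z2001}, Ishige \cite{I2008}, Pinsky \cite{P2009} and Ishige--Kawakami \cite{IK2020}.
The last of these works uses heat kernel bounds and leaves some threshold cases undecided.

In Miyamoto--Sobajima \cite{MS2025}, the question for \eqref{main eq} was answered completely for the following class of potentials.

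\begin{assumption}
	One has $V=\psi''/\psi$, where $\psi\in C^2(\R)$ is even and positive, $\psi(0)=1$, and
	\begin{equation}
		\label{psi}
		\lim_{|x|\to\infty}|x|^{-\alpha}\psi(x)=\psi_0\quad\text{for some}\ \alpha\in\R,\ \psi_0>0.
	\end{equation}
\end{assumption}

With $\alpha_*=\frac{-5+\sqrt{17}}{4}$ and $[s]_+=\max\{s,0\}$, their exponent is
\[
	p_*(\alpha,m)=
	\begin{cases}
		1+\frac{[2-m]_+}{1+\alpha},&\text{if}\ \alpha>\frac{1}{2},\\
		\max\left\{\frac{2}{1+2\alpha},1+\frac{2-m}{1+\alpha}\right\},&\text{if}\ \alpha_*\le\alpha\le\frac{1}{2},\\
		\frac{2}{1+2\alpha},&\text{if}\ -\frac{1}{2}<\alpha<\alpha_*,\\
		\infty,&\text{if}\ \alpha\le-\frac{1}{2}.
	\end{cases}
\]
Our purpose is to give a simpler proof of their result \cite[Theorem 1.1]{MS2025}.

\begin{theorem}[Miyamoto--Sobajima]
	\label{main thm}
	Let $V$ satisfy the Assumption.
	\begin{enumerate}
		\item For $1<p\le p_*(\alpha,m)$, every global-in-time solution to \eqref{main eq} vanishes identically.
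		\item For $p>p_*(\alpha,m)$, there is an initial value $u_0\not\equiv0$ for which \eqref{main eq} has a global-in-time solution.
	\end{enumerate}
\end{theorem}

\begin{remark}
	In \cite{MS2025} the function $x\psi'/\psi$ is also assumed to be bounded.
	The proof below does not need this.
	The only result it quotes, beyond basic real analysis, is the standard local solvability theorem for semilinear parabolic equations, stated in Section \ref{section2}.
\end{remark}

We now outline the argument and the origin of its ingredients.
As in \cite{MS2025}, we put $w=\psi^{-1}u$, which turns the equation into $\pa_tw-Aw=bw^p$ with $A=\psi^{-2}\pa_x\psi^2\pa_x$ and $b=\lr{x}^{-m}\psi^{p-1}$.
Both parts of the proof use the even solution $\rho$ of $A\rho=1$, $\rho(0)=0$.

For existence, we look for a supersolution of the form
\[
(1+t)^{-k}f\left(\frac{r(x)}{1+t}\right),
\]
where $r$ is an affine function of $\rho$.
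Solutions of Poisson equations were used as substitutes for $|x|^2$ by Todorova--Yordanov \cite{TY2009}.
The ansatz is taken from Sobajima--Wakasugi \cite[Section 3]{SW2021}, who applied it to linear equations with a polynomially decaying profile $f$.
Here $f$ is an incomplete gamma function plus a multiple of $e^{-z}$.
This profile leaves a positive remainder in the linear equation, which can be made singular at $z=0$ and is large enough to absorb the nonlinear term pointwise.
Thus no Duhamel integral has to be estimated.

For nonexistence, we use the test function method (see Mitidieri--Pohozaev \cite{MP2001}), with its usual treatment of the critical case through the tail of a convergent integral.
As in \cite{MS2025}, we first replace $b$ by a smaller coefficient $a$.
We then solve $Ah=a$ and test the equation against a power of the positive part of
\begin{equation}
	\label{def of Z}
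	Z_R(x,t)=1+\frac{\rho(x)-t}{\rho(R)}-\frac{2h(x)}{h(R)},\quad|x|\le R,\ t\ge0.
\end{equation}
The function $\rho(x)-t$, familiar from the computation of mean exit times, is annihilated by $\pa_t+A$.
Hence the whole error caused by the cut-off carries the factor $a$, and the nonlinear term controls it however fast $a$ decays.
Testing against a power of a solution of an inhomogeneous backward equation goes back to Baras--Pierre \cite{BP1985}; recent examples are Gu--Hao--Huang--Sun \cite[Section 2.2]{GHHS2026} and Takahashi \cite[Section 3]{T2026}.

What the present paper adds is the choice of $f$ and of $Z_R$.
Table \ref{table1} compares the resulting proof with that of \cite{MS2025}, the only earlier proof of the full theorem known to us.

\begin{table}[htbp]
	\centering
	\small
	\begin{tabular}{|l||p{7.2cm}|p{3.9cm}|}\hline
		Part&Proof in \cite{MS2025}&Present proof\\ \hline\hline
		Existence&Three separate arguments, using Hardy and Nash inequalities, weighted semigroup decay, the Liouville transform, the main theorem of \cite{SW2021} and Duhamel estimates&One supersolution, checked by differentiation\\ \hline
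		Nonexistence&Four cases, using test functions, comparison with a symmetric problem, spatial monotonicity, a logarithmic lower bound for the linear flow and the Harnack inequality&The function \eqref{def of Z} and the H\"older inequality\\ \hline
	\end{tabular}
	\caption{Ingredients of the two proofs}
	\label{table1}
\end{table}

The letters $c$ and $C$ stand for positive constants that may change from line to line and do not depend on $x$, $t$ or $R$.
We write $f\asymp g$ if $cg\le f\le Cg$, and we set $p'=\frac{p}{p-1}$.

Section \ref{section2} contains the change of unknown and the supersolution method.
Part \textbf{(ii)} of Theorem \ref{main thm} is proved in Section \ref{section3}, and part \textbf{(i)} in Section \ref{section4}.

\section{Preliminaries}
\label{section2}
\subsection{Harmonic transform and reformulation of the exponent}
Set
\[
Aw=\psi^{-2}\pa_x(\psi^2\pa_xw),\quad b=\lr{x}^{-m}\psi^{p-1},\quad d=1+2\alpha,\quad\sigma=\alpha(p-1)-m.
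\]
Since $(\pa_x^2-V)(\psi w)=\psi Aw$, the equation in \eqref{main eq} for $u=\psi w$ is equivalent to
\begin{equation}
	\label{eq of w}
	\pa_tw-Aw=bw^p,
\end{equation}
and supersolutions correspond in the same way.
By \eqref{psi} and the positivity of $\psi$,
\begin{equation}
	\label{orders}
	\psi^2\asymp\lr{x}^{d-1},\quad b\asymp\lr{x}^\sigma.
\end{equation}
For $C^2$-functions $f$ and $w$ we have the chain rule
\begin{equation}
	\label{chain}
	A(f(w))=f'(w)Aw+f''(w)|\pa_xw|^2.
\end{equation}
If $g\in C(\R)$ is even and positive, then
\[
G[g](x)=\int_0^x\psi(y)^{-2}\left(\int_0^yg(\xi)\psi(\xi)^2\,d\xi\right)dy
\]
is an even $C^2$-function which vanishes at $0$, increases strictly on $[0,\infty)$ and solves $AG[g]=g$.
We put $\rho=G[1]$.

The four branches of $p_*$ amount to a single pair of inequalities.

\begin{lemma}
	\label{exponent}
	Let $p>1$.
	Then $p>p_*(\alpha,m)$ if and only if
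	\begin{equation}
		\label{supercritical}
		dp>2\quad\text{and}\quad d(p-1)>2+\sigma.
	\end{equation}
\end{lemma}

\begin{proof}
	If $\alpha\le-\frac12$, both statements are false.
	If $\alpha>-\frac12$, then \eqref{supercritical} says that $p$ exceeds both $p_1=\frac{2}{1+2\alpha}$ and $p_2=1+\frac{2-m}{1+\alpha}$.
	This settles the range $\alpha_*\le\alpha\le\frac12$.
	For $\alpha>\frac12$ we have $p_1<1$ and $p_*=\max\{1,p_2\}$.
	For $-\frac12<\alpha<\alpha_*$ we have $2\alpha^2+5\alpha+1<0$, and therefore $p_2\le\frac{3+\alpha}{1+\alpha}<p_1=p_*$.
\end{proof}

\subsection{Local solvability and supersolution method}
We quote the following theorem (see \cite[Theorems 6.1.4 and 4.3.1, Corollary 4.3.3]{Pazy}).
Let $B$ generate an analytic $C_0$-semigroup on a Banach space $X$, let $F\colon X\to X$ be Lipschitz on bounded sets, and let $u_0\in X$.
Then there are $T\in(0,\infty]$ and $u\in C([0,T);X)\cap C^1((0,T);X)$ such that
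\[
u(0)=u_0,\qquad u(t)\in D(B)\quad\text{and}\quad u'(t)=Bu(t)+F(u(t))\quad\text{for}\ 0<t<T,
\]
and $\|u(t)\|_X$ is unbounded on $[0,T)$ if $T<\infty$.

From now on, $X$ is the space of continuous functions on $\R$ that vanish at infinity, with the supremum norm.
The operator $B=\pa_x^2$ with domain $\{f\in X\cap C^2(\R)\mid f''\in X\}$ generates the heat semigroup, which is analytic on $X$.
The next lemma is standard; we include its proof because $V$ is merely continuous.

\begin{lemma}
	\label{supersol method}
	Let $\supu\in C^{2;1}(\R\times[0,\infty))$ be nonnegative and bounded on $\R\times[0,\tau]$ for each $\tau>0$, and suppose that
	\[
	\pa_t\supu-\pa_x^2\supu+V\supu\ge\lr{x}^{-m}\supu^p.
	\]
	Then \eqref{main eq} has a global-in-time solution for every $u_0\in X$ with $0\le u_0\le\supu(\cdot,0)$.
\end{lemma}

\begin{proof}
	Let $u$ and $T$ be given by the quoted theorem with $F(u)=-Vu+\lr{x}^{-m}|u|^{p-1}u$.
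	The functions $u$, $\pa_tu$ and $\pa_x^2u=\pa_tu-F(u)$ are continuous on $\R\times(0,T)$, so $u$ is of class $C^{2;1}$ there.
	It suffices to show $0\le u\le\supu$, since this also forces $T=\infty$.

	Fix $\tau\in(0,T)$ and let $v$ be either $-u$ or $u-\supu$ on $\R\times[0,\tau]$.
	Wherever $v>0$ and $t>0$, we have
	\[
	\pa_tv-\pa_x^2v\le\Lambda v,\quad\Lambda=\|V\|_{L^\infty}+p\max_{0\le t\le\tau}\|u(t)\|_X^{p-1}.
	\]
	Moreover $v(\cdot,0)\le0$, and $v\le|u|$, where $|u|\to0$ as $|x|\to\infty$ uniformly in $t\in[0,\tau]$.
	If $v$ were positive somewhere, then $e^{-(\Lambda+1)t}v$ would attain a positive maximum at a point with $0<t\le\tau$.
	At that point $\pa_tv-\pa_x^2v\ge(\Lambda+1)v$, which is impossible.
	Hence $v\le0$.
\end{proof}

\section{Existence of nontrivial global-in-time solutions}
\label{section3}
The supersolution is built from a function $r$ of the space variable and a profile $f$.
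The first lemma, which provides $r$, is the analogue for $A$ of the construction in \cite{TY2009} and \cite[Section 3.1]{SW2021}.

\begin{lemma}
	\label{lem r}
	Let $0<\kappa<\frac d2$.
	Then there is $r\in C^2(\R)$ with
	\[
	Ar=\kappa,\quad|r'|^2\le r,\quad r\asymp\lr{x}^2.
	\]
\end{lemma}

\begin{proof}
	Since $d>0$, it follows from \eqref{psi} that $x^{-d}\int_0^x\psi^2\,dy\to\psi_0^2/d$ as $x\to\infty$.
	Hence $\rho'(x)/x\to\frac1d$ and $\rho(x)/x^2\to\frac1{2d}$, so that
	\[
	\lim_{|x|\to\infty}\frac{|\kappa\rho'(x)|^2-\kappa\rho(x)}{x^2}=\frac\kappa d\left(\frac\kappa d-\frac12\right)<0.
	\]
	Thus $|\kappa\rho'|^2-\kappa\rho$ is bounded above by a constant $r_0\ge1$.
	Take $r=\kappa\rho+r_0$.
\end{proof}

The second lemma provides the profile.

\begin{lemma}
	\label{lem f}
	Let $0<k<\kappa$ and $0\le\beta<1$.
	Then there is a positive convex function $f\in C^\infty((0,\infty))$ such that, for all $z>0$,
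	\[
	f(z)\le Ce^{-z},\qquad-zf''(z)-(\kappa+z)f'(z)-kf(z)\ge(\kappa-\beta)z^{-\beta}e^{-z}.
	\]
\end{lemma}

\begin{proof}
	Let
	\[
	g(z)=\int_z^\infty y^{-\beta}e^{-y}\,dy=e^{-z}\int_0^\infty(y+z)^{-\beta}e^{-y}\,dy\le\Gamma(1-\beta)e^{-z}.
	\]
	Then $g'=-z^{-\beta}e^{-z}$ and $zg''=(\beta+z)z^{-\beta}e^{-z}>0$.
	For $M>0$, the function $f=g+Me^{-z}$ is therefore positive and convex, and
	\[
	-zf''-(\kappa+z)f'-kf=(\kappa-\beta)z^{-\beta}e^{-z}+M(\kappa-k)e^{-z}-kg.
	\]
	The choice $M=\frac{k\Gamma(1-\beta)}{\kappa-k}$ gives the assertion.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{main thm} (ii)}}]
	By Lemma \ref{exponent}, we can choose $0<k<\kappa<\frac d2$ with $k$ so close to $\frac d2$ that
	\[
	kp>1,\qquad\gamma:=k(p-1)-1\ge\frac\sigma2.
	\]
	Put $\beta=[-\gamma]_+$.
	Since $\gamma>-1$ and $\gamma>-k$, we have $0\le\beta<1$ and $\beta<\kappa$.
	With $r$ and $f$ from Lemmas \ref{lem r} and \ref{lem f}, define
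	\[
	W(x,t)=s^{-k}f(z),\qquad s=1+t,\quad z=\frac{r(x)}{s}>0.
	\]
	Using \eqref{chain} and $Ar=\kappa$, and then $|r'|^2\le r$ and $f''\ge0$, we obtain
	\begin{equation}
		\label{linear part}
		\begin{split}
			\pa_tW-AW&=s^{-k-1}\left(-kf-zf'-\kappa f'-\frac{|r'|^2}{s}f''\right)\\
			&\ge s^{-k-1}\left(-kf-(\kappa+z)f'-zf''\right)\\
			&\ge(\kappa-\beta)s^{-k-1}z^{-\beta}e^{-z}.
		\end{split}
	\end{equation}
	On the other hand, \eqref{orders} gives $b\le C\lr{x}^{2\gamma}\le Cr^\gamma=C(sz)^\gamma$.
	Since $\gamma-kp=-k-1$ and $\gamma+\beta\ge0$, it follows that
	\begin{equation}
		\label{nonlinear part}
		bW^p\le Cs^{-k-1}z^{-\beta}e^{-z}\cdot z^{\gamma+\beta}e^{-(p-1)z}\le Cs^{-k-1}z^{-\beta}e^{-z}.
	\end{equation}
	By \eqref{linear part} and \eqref{nonlinear part}, we have $(\pa_t-A)(\ep W)\ge b(\ep W)^p$ for small $\ep>0$.
	Thus $\supu=\ep\psi W$ satisfies the differential inequality in Lemma \ref{supersol method}.
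	Moreover
	\[
	0<\supu(x,t)\le C\lr{x}^\alpha\exp\left(-\frac{c\lr{x}^2}{1+t}\right),
	\]
	so that lemma applies with the positive initial value $u_0=\supu(\cdot,0)\in X$.
\end{proof}

\section{Nonexistence of nontrivial global-in-time solutions}
\label{section4}
Given an even positive function $a\in C(\R)$ and $R>0$, we set
\[
h=G[a],\qquad d\nu=a\psi^2\,dx\,dt\quad\text{on}\ \R\times[0,\infty),\qquad Q_R=[-R,R]\times[0,2\rho(R)].
\]
With $Z_R$ as in \eqref{def of Z}, the test function is
\[
\Phi_R(x,t)=
\begin{cases}
	[Z_R(x,t)]_+^{2p'},&\text{if}\ |x|\le R,\\
	0,&\text{if}\ |x|>R.
\end{cases}
\]

\begin{lemma}
	\label{lem test}
	The function $\Phi_R$ belongs to $C^2(\R\times[0,\infty))$, vanishes outside $Q_R$, and satisfies $0\le\Phi_R\le4^{p'}$ and
	\begin{equation}
		\label{test ineq}
		-(\pa_t+A)\Phi_R\le\frac{8p'}{h(R)}\,a\,\Phi_R^{\frac1p}.
	\end{equation}
\end{lemma}

\begin{proof}
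	For $|x|\le R$ we have $Z_R\le2-t/\rho(R)$, which gives the bound on $\Phi_R$ and the statement on its support.
	Since $2p'>2$, the function $s\mapsto[s]_+^{2p'}$ is convex and of class $C^2$, and it vanishes together with its first two derivatives for $s\le0$.
	As $Z_R(\pm R,t)=-t/\rho(R)\le0$, the extension by zero is of class $C^2$.

	From $A\rho=1$ and $Ah=a$ we get $-(\pa_t+A)Z_R=2a/h(R)$.
	Hence, by \eqref{chain} and convexity,
	\[
	-(\pa_t+A)\Phi_R\le2p'[Z_R]_+^{2p'-1}\frac{2a}{h(R)}\quad\text{for}\ |x|\le R.
	\]
	This yields \eqref{test ineq}, because $[Z_R]_+\le2$ and $2p'-2=2p'/p$.
\end{proof}

The restriction on $p$ enters only through the choice of $a$.

\begin{lemma}
	\label{lem a}
	Let $1<p\le p_*(\alpha,m)$.
	Then there is an even positive function $a\in C(\R)$ with $a\le b$ such that $\rho(R)\to\infty$ and $h(R)\to\infty$ as $R\to\infty$, and
	\begin{equation}
		\label{volume}
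		\nu(Q_R)=4\rho(R)\int_0^Ra\psi^2\,dx\le Ch(R)^{p'}\quad\text{for}\ R\ge2.
	\end{equation}
\end{lemma}

\begin{proof}
	Suppose first that $dp>2$.
	Then $d>0$, and $d(p-1)-2\le\sigma$ by Lemma \ref{exponent}.
	So $a=c\lr{x}^{d(p-1)-2}$ satisfies $a\le b$ for small $c$, and $a\psi^2\asymp\lr{x}^{dp-3}$.
	Integrating and using \eqref{orders}, we find for $R\ge2$
	\[
	\int_0^Ra\psi^2\,dx\asymp R^{dp-2},\quad h(R)\asymp R^{d(p-1)},\quad\rho(R)\asymp R^2.
	\]
	Thus $\nu(Q_R)\asymp R^{dp}\asymp h(R)^{p'}$.

	Suppose next that $dp\le2$.
	Take $a=\min\{b,\lr{x}^{-2}\psi^{-2}\}$, so that $a\psi^2$ is integrable.
	By \eqref{orders} we have $\psi^2\le C\lr{x}^{\frac2p-1}$, and therefore, for $R\ge2$,
	\[
	\int_0^R\psi^2\,dx\le CR^{\frac2p},\qquad H(R):=\int_0^R\psi^{-2}\,dx\ge cR^{\frac2{p'}}.
	\]
	By the definition of $G$, both $\rho'$ and $h'$ are at least $c\psi^{-2}$ on $[1,\infty)$.
	Hence $\rho(R)$ and $h(R)$ are at least $cH(R)$ for $R\ge2$, and both tend to infinity.
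	Finally,
	\[
	\nu(Q_R)\le C\rho(R)\le CH(R)\int_0^R\psi^2\,dx\le CH(R)^{1+\frac{p'}p}=CH(R)^{p'}\le Ch(R)^{p'}.\qedhere
	\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{main thm} (i)}}]
	Let $u$ be a global-in-time solution, put $w=\psi^{-1}u\ge0$, and take $a$ from Lemma \ref{lem a}.
	Since $\rho(R)$ and $h(R)$ tend to infinity, $\Phi_R\to1$ pointwise as $R\to\infty$.

	By \eqref{eq of w} we have $aw^p\le\pa_tw-Aw$.
	Multiply this by $\psi^2\Phi_R$ with $R\ge2$, and integrate by parts over $\R\times(\tau,\infty)$ with $\tau>0$.
	The result is
	\[
	\int_{\{t>\tau\}}w^p\Phi_R\,d\nu+\int_\R(w\Phi_R)(x,\tau)\psi^2\,dx\le-\int_\tau^\infty\int_\R w\,(\pa_t\Phi_R+A\Phi_R)\,\psi^2\,dx\,dt.
	\]
	We drop the second term, apply \eqref{test ineq} and let $\tau\downarrow0$ to obtain
	\begin{equation}
		\label{key}
		I_R:=\int w^p\Phi_R\,d\nu\le\frac{8p'}{h(R)}\int_{Q_R}w\,\Phi_R^{\frac1p}\,d\nu.
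	\end{equation}
	Both sides are finite because $w$ is continuous on $Q_R$.
	The H\"older inequality and \eqref{volume} give $I_R\le CI_R^{1/p}$.
	So $I_R$ is bounded, and by the Fatou lemma
	\[
	I:=\int w^p\,d\nu\le\liminf_{R\to\infty}I_R<\infty.
	\]

	Now let $K\subset\R\times[0,\infty)$ be compact.
	We split the last integral in \eqref{key} and apply the H\"older inequality and \eqref{volume} only on $Q_R\setminus K$.
	Since $\Phi_R\le4^{p'}$, we get
	\[
	I_R\le\frac{C}{h(R)}\int_Kw\,d\nu+C\left(\int_{K^c}w^p\,d\nu\right)^{\frac1p},
	\]
	with $C$ independent of $K$ and $R$.
	Letting $R\to\infty$ gives $I\le C(\int_{K^c}w^p\,d\nu)^{1/p}$.
	Because $I<\infty$, the right-hand side tends to $0$ as $K$ exhausts $\R\times[0,\infty)$.
	Therefore $I=0$.
	As $a\psi^2>0$ and $w$ is continuous, we conclude that $u\equiv0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BP1985}
P. Baras and M. Pierre,
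\textit{Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 185--212.

\bibitem{F1966}
H. Fujita,
\textit{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$},
J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.

\bibitem{GHHS2026}
Q. Gu, L. Hao, X. Huang and Y. Sun,
\textit{Flow decomposition and sharp integral Fujita criteria on weighted graphs},
preprint (2026), arXiv:2608.06715.

\bibitem{H1973}
K. Hayakawa,
\textit{On nonexistence of global solutions of some semilinear parabolic differential equations},
Proc. Japan Acad. \textbf{49} (1973), 503--505.

\bibitem{I2008}
K. Ishige,
\textit{On the Fujita exponent for a semilinear heat equation with a potential term},
J. Math. Anal. Appl. \textbf{344} (2008), 231--237.

\bibitem{IK2020}
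K. Ishige and T. Kawakami,
\textit{Critical Fujita exponents for semilinear heat equations with quadratically decaying potential},
Indiana Univ. Math. J. \textbf{69} (2020), 2171--2207.

\bibitem{KST1977}
K. Kobayashi, T. Sirao and H. Tanaka,
\textit{On the growing up problem for semilinear heat equations},
J. Math. Soc. Japan \textbf{29} (1977), 407--424.

\bibitem{MP2001}
E. Mitidieri and S. I. Pohozaev,
\textit{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities},
Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem{MS2025}
R. Miyamoto and M. Sobajima,
\textit{The critical Fujita exponent for one-dimensional semilinear heat equations with potentials and space-dependent nonlinearities},
preprint (2025), arXiv:2503.02446.

\bibitem{Pazy}
A. Pazy,
\textit{Semigroups of Linear Operators and Applications to Partial Differential Equations},
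Applied Mathematical Sciences \textbf{44}, Springer, New York, 1983.

\bibitem{P1997}
R. G. Pinsky,
\textit{Existence and nonexistence of global solutions for $u_t=\Delta u+a(x)u^p$ in $\R^d$},
J. Differential Equations \textbf{133} (1997), 152--177.

\bibitem{P2009}
R. G. Pinsky,
\textit{The Fujita exponent for semilinear heat equations with quadratically decaying potential or in an exterior domain},
J. Differential Equations \textbf{246} (2009), 2561--2576.

\bibitem{SW2021}
M. Sobajima and Y. Wakasugi,
\textit{Supersolutions for parabolic equations with unbounded or degenerate diffusion coefficients and their applications to some classes of parabolic and hyperbolic equations},
J. Math. Soc. Japan \textbf{73} (2021), 1091--1128.
Section numbers refer to arXiv:1907.08992.

\bibitem{S1975}
S. Sugitani,
\textit{On nonexistence of global solutions for some nonlinear integral equations},
Osaka J. Math. \textbf{12} (1975), 45--51.

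\bibitem{T2026}
J. Takahashi,
\textit{Existence of a separating norm for the semilinear heat equation},
preprint (2026), arXiv:2610.05286.

\bibitem{TY2009}
G. Todorova and B. Yordanov,
\textit{Weighted $L^2$-estimates for dissipative wave equations with variable coefficients},
J. Differential Equations \textbf{246} (2009), 4497--4518.

\bibitem{Z2001}
Q. S. Zhang,
\textit{The quantizing effect of potentials on the critical number of reaction-diffusion equations},
J. Differential Equations \textbf{170} (2001), 188--214.

\end{thebibliography}

\end{document}
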